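# Thresholds of subcritical thermosolutal convection at small Lewis number

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a fluid layer heated and salted from below, with Lewis number $L$ and separation parameter $S=-s<0$. In the five-mode Veronis model, Tuckerman's analogy between growth rates and energies places the onset of finite-amplitude convection at a reduced Rayleigh number $r\approx1+2\sqrt{sL}$. The same threshold is Joseph's limit of global stability.

We treat the untruncated two-dimensional free-slip equations at arbitrary Prandtl number. The analogy survives as an exact averaging formula, but the threshold it predicts generally has the wrong order as $L\to0$. For $s\le1$, we prove that steady convection first exists when $r-1$ is of order $\min\{s/L,(s^2L)^{2/7}\}$. For $s\le L$, we determine the order of the global stability threshold, allowing disturbances of any amplitude and time dependence. It is $\min\{s/L,(s^2L)^{2/7},L\}$. Throughout $L\ll s\ll1/L$, we enlarge Joseph's margin of stability by an unbounded factor. At fixed $s$, the margin increases from order $L^{1/2}$ to at least order $L^{5/12}$.

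## 1. Introduction

A stable solute gradient delays the linear instability of a layer heated from below. It is much less effective against convection which has already begun, because the motion mixes the slowly diffusing solute. Convection can therefore persist well below the linear threshold, and it is natural to ask how far below.

Veronis [1] addressed this question with a five-mode truncation. Tuckerman [2] showed that the energies of its steady states are the eigenvalues of a $2\times2$ matrix, obtained from the linear stability matrix by substituting $L\to L^2$ and $S\to LS$. With $s=-S$, the lowest reduced Rayleigh number at which these states exist is

$$
r_5=\frac{L}{L-s}\quad(s\le L^3),\qquad r_5=\frac{1-L^2}{(1-\sqrt{sL})^2}\quad(L^3\le s<1/L). \tag{1.1}
$$

For $sL\le1/4$, the margin $r_5-1$ is of order $\min\{s/L,\sqrt{sL}\}$.

Work on the full equations has followed two directions. The first concerns particular solutions. These were computed by Huppert and Moore [3] and, for the Soret problem, modelled by Hollinger et al. [4]. Proctor [5] gave a formal boundary-layer theory of the steady states at small $L$. The second direction concerns all solutions at once. Joseph [6] proved by a generalized energy method that conduction is globally stable below a threshold which, in our variables, is (1.1). Balmforth et al. [7] used a constraint like his to bound the heat flux. Energy limits have since been exceeded for other flows, e.g. [8], but to our knowledge Joseph's has remained the best proven for this problem.

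We study two thresholds of the full equations:

- $r_{\rm st}$ is the infimum of the values $r>0$ at which a convective steady state exists.
- $r_G\le r_{\rm st}$ is the infimum of those at which conduction is linearly unstable or fails to attract some solution.

Fix any $P_0>0$. For all Prandtl numbers $P_0\le P\le\infty$ and all sufficiently small $L$, we will prove that

$$
r_{\rm st}-1\asymp\min\{s/L,\ (s^2L)^{2/7}\}\qquad\text{for }0<s\le1, \tag{1.2}
$$

$$
r_G-1\asymp\min\{s/L,\ (s^2L)^{2/7},\ L\}\qquad\text{for }0<s\le L, \tag{1.3}
$$

$$
r_G-1\gtrsim\min\{s^{7/12}L^{5/12},\ (sL)^{1/3}\}\qquad\text{for }L\le s\le1/L. \tag{1.4}
$$

Here $\lesssim$ denotes inequality up to a constant factor, and $\asymp$ denotes such inequalities in both directions. The constants, and the smallness required of $L$, depend only on $P_0$.

The idea is simple. Suppose that rolls of amplitude $A$ have solutal Nusselt number $1+n^2$. The energy balance suggests

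$$
r-1\sim A^2+sL\,n^2/A^2 .
$$

In the five-mode model $n$ saturates, and minimizing over $A$ gives $\sqrt{sL}$. Boundary layers instead have $n^2\sim(A/L)^{1/2}$ [9, 10], which gives $(s^2L)^{2/7}$. This is the mechanism of Proctor's theory, so in (1.2) we claim only the proof as new. For (1.3) and (1.4), we must also show that no time dependence allowed by the equations can keep the solute transport small.

Section 2 defines the problem. Section 3 recalls the linear thresholds and extends Tuckerman's analogy to the full equations. Section 4 derives the basic estimates and proves (1.2). Section 5 proves (1.3) and (1.4), and section 6 compares the results with (1.1).

## 2. Thermosolutal problem

We use the configuration of [2]. The velocity is $\mathbf u=\nabla^\perp\phi=(-\partial_z\phi,\partial_x\phi)$, with vertical component $w$. The deviations $T$ and $C$ from the conductive profiles obey

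$$
\partial_tT+\mathbf u\cdot\nabla T=\nabla^2T+w, \tag{2.1a}
$$

$$
\partial_tC+\mathbf u\cdot\nabla C=L\nabla^2C+w, \tag{2.1b}
$$

$$
P^{-1}(\partial_t+\mathbf u\cdot\nabla)\nabla^2\phi=\nabla^4\phi+R\,\partial_x(T-sC). \tag{2.1c}
$$

On the plates $z=0,1$ we impose $T=C=\phi=\partial_z^2\phi=0$. All fields have period $2\pi/k$ in $x$, and

$$
k=\pi/\sqrt2,\qquad q^2=k^2+\pi^2,\qquad R_0=q^6/k^2,\qquad r=R/R_0 .
$$

We write $(f,g)$ for the spatial mean of $fg$, and $\|\cdot\|$ for the associated norm. The letters $K$ and $\gamma$ denote positive constants depending only on $P_0$.

Solutions of this two-dimensional problem are global and smooth for $t>0$. The total concentration

$$
c=C+\tfrac12-z
$$

obeys the advection-diffusion equation without a source, with $c=1/2$ on the lower plate and $c=-1/2$ on the upper one. The same holds for the total temperature. Any excess over these boundary values decays uniformly in space. Multiplying (2.1c) by $\nabla^2\phi$ then bounds the vorticity. After shifting the origin of time, we may thus assume for $r\le2$ that

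$$
|c|\le1,\qquad |T|,|C|\le2,\qquad \|\nabla^2\phi\|\lesssim1+s. \tag{2.2}
$$

We set $n=\|\nabla C\|$, so that $\|\nabla c\|^2=1+n^2$.

A vector $e\in\mathbb R^2$ specifies critical rolls of amplitude $|e|$ and arbitrary phase:

$$
\beta_e(x)=e_1\sin kx+e_2\cos kx,\qquad \phi_e=\beta_e\sin\pi z,
$$

$$
\mathbf u_e=\nabla^\perp\phi_e,\qquad w_e=\partial_x\phi_e,\qquad T_e=w_e/q^2 .
$$

They satisfy

$$
\nabla^4\phi_e+R_0\,\partial_xT_e=0. \tag{2.3}
$$

The Fourier mode with wavenumbers $(jk,l\pi)$ has pure thermal threshold $R_{jl}=(j^2k^2+l^2\pi^2)^3/(jk)^2$. We have $R_{11}=R_0$, and $R_{jl}\ge2R_0$ for every other mode.

## 3. Linear analysis and the five-mode model

### 3.1 Linear thresholds

A critical mode with growth rate $q^2\sigma$ satisfies

$$
\frac{1+\sigma/P}{r}=F(\sigma)\equiv\frac1{1+\sigma}+\frac{S}{L+\sigma}. \tag{3.1}
$$

The other modes satisfy the same relation, with $r$ replaced by $R/R_{jl}$ and time rescaled. The Routh–Hurwitz criterion gives the classical result [1, 11] that linear stability is lost at the smaller of

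$$
r_{\rm PF}=\frac L{L-s},\qquad r_{\rm H}=\frac{(1+L)(1+L/P)}{1-s(P+L)/(P+1)}. \tag{3.2}
$$

Either value is taken to be infinite if its denominator is not positive. Steady states bifurcate at $r_{\rm PF}$ when it is finite. From (3.2),

$$
r_{\rm PF}-1\ge s/L,\qquad r_{\rm H}-1\gtrsim L+s. \tag{3.3}
$$

The reverse inequalities hold up to constants, for $s\le L/2$ and $s\le1/2$ respectively.

### 3.2 The analogy without truncation

In the five-mode model, a steady state of energy $E$ satisfies [2]

$$
\frac1r=\tilde F(E)\equiv\frac1{1+E}+\frac{LS}{L^2+E}. \tag{3.4}
$$

Comparison with (3.1) at $P=\infty$ displays Tuckerman's substitution. Note that $\tilde F(E)=\operatorname{Re}F(i\sqrt E)$.

Now take any convective steady state of (2.1). Using the Dirichlet Laplacian, define

$$
\Theta=(-\nabla^2)^{-1}w,\qquad B=(-\nabla^2)^{-1}\mathbf u\cdot\nabla .
$$

Then $(1+B)T=(L+B)C=\Theta$. The operator $B$ is bounded and skew for the inner product $(\nabla f,\nabla g)$. The symmetric part of $(L+B)^{-1}$ is therefore $L(L^2-B^2)^{-1}$.

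Let $\nu$ be the spectral probability measure of $-B^2$ associated with $\Theta$. The balance $\|\nabla^2\phi\|^2=R(w,T+SC)$ becomes

$$
\frac\Lambda r=\int_0^\infty\tilde F(E)\,d\nu(E),\qquad \Lambda\equiv\frac{\|\nabla^2\phi\|^2}{R_0\|\nabla\Theta\|^2}\ge1. \tag{3.5}
$$

This is the Stieltjes representation of Avellaneda and Majda [12], applied to two scalars carried by one flow. Every steady state thus obeys an average of the five-mode law, and in particular $r\ge r_5$. Equality would require $\nu$ to be concentrated at the maximum of $\tilde F$. We next determine how far the true threshold lies above $r_5$.

## 4. Nonlinear analysis

### 4.1 Energy balance

Consider any solution, steady or not, and let

$$
\mathcal H=\frac1{2P}\|\mathbf u\|^2+\frac R2\left(\|T\|^2+s\|C\|^2\right).
$$

On differentiating, the terms in $(w,C)$ cancel. Completing the square in $T$ gives

$$
\dot{\mathcal H}=R\|\nabla\Theta\|^2-\|\nabla^2\phi\|^2-R\|\nabla(T-\Theta)\|^2-RsL\,n^2. \tag{4.1}
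$$

For $r<1$ this implies decay. We therefore suppose that

$$
1\le r\le1+\epsilon,
$$

where $\epsilon$ is small and will be specified in each case.

Let $T_a$ and $\phi_b$ be the projections of $T$ and $\phi$ onto the critical modes. We measure the departure from rolls by

$$
d^2=\|\nabla^2(\phi-\phi_a)\|^2+\|\nabla(T-T_a)\|^2 .
$$

Since $R_{jl}\ge2R_0$ for the noncritical modes,

$$
R\|\nabla\Theta\|^2-\|\nabla^2\phi\|^2\le\epsilon\|\nabla^2\phi_b\|^2-\tfrac14\|\nabla^2(\phi-\phi_b)\|^2 .
$$

The critical part of $T-\Theta$ is $T_a-T_b$. Hence $d\lesssim\|\nabla^2(\phi-\phi_b)\|+\|\nabla(T-\Theta)\|$. Also $|b-a|\lesssim d$. For small $\epsilon$, (4.1) yields

$$
\dot{\mathcal H}+\gamma\,(d^2+sL\,n^2)\le K\epsilon|a|^2. \tag{4.2}
$$

If $\int_0^\infty|a|^2dt$ is finite, then $\mathcal H$ and the positive part of $\dot{\mathcal H}$ are both integrable. Thus $\mathcal H\to0$ and the solution tends to conduction. (For $P=\infty$, the velocity follows from $T$ and $C$.)

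For a solution which does not decay, the integral therefore diverges, and we define

$$
\langle f\rangle=\limsup_{t\to\infty}\ \int_0^tf\,dt'\Big/\int_0^t|a|^2dt' .
$$

This average is subadditive, obeys the Cauchy–Schwarz inequality, and is unchanged by adding the derivative of a bounded function. For a steady state it is simply $f/|a|^2$. By (4.2),

$$
\langle|a|^2\rangle=1,\qquad\langle d^2\rangle\lesssim\epsilon,\qquad\langle n^2\rangle\lesssim\frac{\epsilon}{sL}. \tag{4.3}
$$

Each of our lower bounds will follow by contradicting (4.3).

### 4.2 Amplitude of the rolls

We project (2.1a) onto the critical modes. The product $\mathbf u_aT_a$ has horizontal wavenumbers $0$ and $2k$ and does not contribute. The remainder $\mathbf uT-\mathbf u_aT_a$ is $O(\|T\|d)$ in $L^1$. Thus

$$
\dot a=q^2(b-a)+O(\|T\|d),\qquad\text{and so}\quad|\dot a|\lesssim d. \tag{4.4}
$$

The mean-profile mode $Y=(T,\sin2\pi z)$ satisfies $|Y|\lesssim\min(1,d)$ and

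$$
\dot Y=-4\pi^2Y+2\pi(wT,\cos2\pi z)=-\frac{\pi k^2}{4q^2}|a|^2+O(d).
$$

Since $|a|\lesssim1$, we obtain $\frac d{dt}(|a|^2Y)\le-\gamma|a|^4+Kd^2$. Therefore

$$
\langle|a|^4\rangle\lesssim\epsilon. \tag{4.5}
$$

We will also need a bound on inertia. Because $\mathbf u\cdot\nabla\phi=0$ and $(\nabla^2+q^2)\phi_a=0$, any $\zeta\in H^2$ satisfies

$$
|(\mathbf u\cdot\nabla\nabla^2\phi,\zeta)|=\big|\big((\nabla^2+q^2)(\phi-\phi_a),\mathbf u\cdot\nabla\zeta\big)\big|\lesssim d\,\|\nabla^2\phi\|\,\|\zeta\|_{H^2}. \tag{4.6}
$$

### 4.3 Solute transport

For any $\eta$ vanishing on the plates, (2.1b) can be written in either of the forms

$$
\frac d{dt}(c,\eta)=(c,\partial_t\eta+\mathbf u\cdot\nabla\eta)-L(\nabla C,\nabla\eta), \tag{4.7a}
$$

$$
\frac d{dt}(C,\eta)=(w,\eta)+(C,\partial_t\eta+\mathbf u\cdot\nabla\eta)-L(\nabla C,\nabla\eta). \tag{4.7b}
$$

As in the variational treatment of cellular flows [10], we choose $\eta$ concentrated near the cell boundaries. Fix a smooth, odd, nondecreasing function $G$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Let $\psi$ be a smooth function vanishing on the plates, let $A=|e|>0$, and let $\delta>0$. We set

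$$
\eta=\frac1\delta\,G'\!\left(\frac\psi{A\delta}\right)\beta_e'(x). \tag{4.8}
$$

Since $\beta_e''=-k^2\beta_e$, we have $\nabla^\perp\psi\cdot\nabla\eta=k^2A\beta_e\,\partial_zG$, with $G$ evaluated at $\psi/(A\delta)$. We integrate by parts and use the unit drop of $c$ across the layer:

$$
(c,\nabla^\perp\psi\cdot\nabla\eta)=k^2A\left[\frac{2A}\pi+\big(\partial_zc,\ |\beta_e|-\beta_eG\big)\right].
$$

The function $|\beta_e|-\beta_eG$ is bounded by $2|\beta_e|$ and vanishes outside two sets.

- The first set is $|\beta_e|\sin\pi z\le2A\delta$. At each $x$ its height is $O(A\delta/|\beta_e|)$. It contributes $O(A^2\delta)$ to the squared norm.
- The second set is $|\beta_e|\sin\pi z\le2|\psi-\phi_e|$. Put $d_1=\|\psi-\phi_e\|_{H^2}$. Since $H^2\subset C^{3/4}$, on this set $|\beta_e|\le m(z)\equiv Kd_1(\sin\pi z)^{-1/4}$. At each $z$ its width is $O(m/A)$. It contributes $O(\int m^3dz/A)=O(d_1^3/A)$.

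It follows that

$$
(c,\nabla^\perp\psi\cdot\nabla\eta)\ge A^2\left[\gamma-K(1+n)\left(\delta^{1/2}+(d_1/A)^{3/2}\right)\right]. \tag{4.9}
$$

To estimate $\nabla\eta$, let $J(y)=\int_0^y(G'')^2$, which is bounded. Integration by parts gives

$$
\left\|\nabla G'\!\left(\tfrac\psi{A\delta}\right)\right\|^2=-\frac1{A\delta}\left(J\!\left(\tfrac\psi{A\delta}\right),\nabla^2\psi\right).
$$

With Poincaré's inequality, this shows that

$$
\|\nabla\eta\|\lesssim\delta^{-3/2}\left(A\|\nabla^2\psi\|\right)^{1/2}. \tag{4.10}
$$

### 4.4 Absence of steady states

Let $s\le1$ and $\epsilon=\kappa\min\{s/L,(s^2L)^{2/7}\}$, where $\kappa$ is a small constant. Suppose that a convective steady state exists, and put $A=|a|>0$. Relations (4.3) and (4.5) read

$$
d^2\lesssim\epsilon A^2,\qquad A^2\lesssim\epsilon,\qquad n^2\lesssim\frac{\epsilon A^2}{sL}. \tag{4.11}
$$

Taking $\eta=w_a$ in (4.7b) gives $A\lesssim nA+nL$. By (4.11), $nL\lesssim\sqrt\kappa\,A$. Hence $n\gtrsim1$.

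We now use (4.8) with $\psi=\phi$, $e=a$ and $\delta=\theta/n^2$. Equations (4.7a), (4.9) and (4.10) give

$$
1\lesssim\theta^{1/2}+n\epsilon^{3/4}+\theta^{-3/2}Ln^4/A .
$$

But (4.11) implies

$$
n^2\epsilon^{3/2}\lesssim\frac{\epsilon^{7/2}}{sL}\le\kappa^{7/2},\qquad\frac{Ln^4}A\lesssim\frac{\epsilon^{7/2}}{s^2L}\le\kappa^{7/2}.
$$

Choosing first $\theta$ and then $\kappa$ small produces a contradiction. This proves the lower bound in (1.2).

### 4.5 Existence of steady states

For $s\le L^3$, the upper bound in (1.2) follows from $r_{\rm st}\le r_{\rm PF}$. For $L^3\le s\le1$, we prescribe the amplitude and solve for $r$. Set

$$
A=(s^2L)^{1/7},\qquad\delta=(L/A)^{1/2}\le1,\qquad\text{so that}\quad s\delta=A^3 .
$$

The amplitude $A$ is small because $L$ is. We seek $\phi=A\psi$, with $\psi=\psi_0+\psi_1$ and $\psi_0=\sin kx\sin\pi z$.

Extend the fields by reflection to period $2$ in $z$. Let $\mathcal B$ be the set of functions $\psi_1$ which are:

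- odd in $x$ and in $z$, and orthogonal to $\psi_0$;
- invariant under the half-turn $(x,z)\to(\pi/k-x,1-z)$;
- of norm at most $\theta_0$ in $W^{3,5/2}$, for a small constant $\theta_0$.

This set is convex and is compact in $C^2$.

For $\psi_1\in\mathcal B$, the steady forms of (2.1a,b) are linear and uniquely solvable. Their solutions inherit the corresponding symmetries and depend continuously on $\psi_1$. The energy estimate for (2.1a) gives $\|\nabla T\|\lesssim A$, and hence $\|\nabla(T-\Theta)\|\lesssim A^2$. Appendix A shows that

$$
n^2\lesssim\delta^{-1},\qquad\|c\|_{L^1}\lesssim\delta^{9/10}. \tag{4.12}
$$

Since $|c|\le1$ and $s\le1$, it follows that $s\|c\|_{L^p}\lesssim(s\delta)^{9/(10p)}=A^{27/(10p)}$.

Equation (2.1c) becomes

$$
\mathcal L_r\psi\equiv\nabla^4\psi+R\,\partial_x^2(-\nabla^2)^{-1}\psi=f_1+Rf_2, \tag{4.13}
$$

where

$$
f_1=\frac AP\,\nabla\cdot(\nabla^2\psi\,\nabla^\perp\psi),\qquad f_2=\frac1A\,\partial_x(sc-T+\Theta).
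$$

The norms of $f_1$ and $f_2$ in $W^{-1,p}$ are $O(A+A^{27/(10p)-1})$. They are therefore $O(A^{2/25})$ for $p=5/2$ and $O(A)$ for $p=4/3$.

The projection of (4.13) onto $\psi_0$ is

$$
\tfrac14q^4(1-r)=(f_1+rR_0f_2,\psi_0).
$$

This determines a unique $r=1+O(A)$. On the other modes, $\mathcal L_r$ equals $\nabla^4$ multiplied by $1-R/R_{jl}\ge1/4$. Its inverse there is uniformly bounded from $W^{-1,p}$ to $W^{3,p}$.

Applying this inverse to the remaining part of $f_1+Rf_2$ defines a new $\psi_1$, which lies in $\mathcal B$ for small $A$. The resulting map is continuous in $C^2$, so Schauder's theorem provides a fixed point. By elliptic regularity it is a smooth steady state of (2.1).

The estimate for $p=4/3$ gives $\|\psi_1\|_{H^2}\lesssim A$. Identity (4.1), with $\phi_b=A\psi_0$, now yields

$$
(r-1)A^2\lesssim A^2\|\nabla^2\psi_1\|^2+\|\nabla(T-\Theta)\|^2+sL\,n^2\lesssim A^4,
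$$

where we have used $sL/\delta=A^4$. Thus $r-1\lesssim(s^2L)^{2/7}$, which completes the proof of (1.2).

## 5. Time-dependent states

The upper bound in (1.3) follows from (1.2) and $r_G\le\min(r_{\rm st},r_{\rm H})$. For the lower bounds, (3.3) shows that conduction is linearly stable for the values of $\epsilon$ used below, provided $\kappa$ is small. It remains to exclude solutions which do not decay.

### 5.1 Weak stratification

Let $s\le L$. In this range we will show that the rolls change too slowly to avoid forming boundary layers. Set

$$
\epsilon=\kappa\min\{s/L,(s^2L)^{2/7},L\},\qquad\mu=sL/\epsilon .
$$

Then $\langle n^2\rangle\lesssim1/\mu$, and for $\kappa\le1$,

$$
\frac{L^2}\mu\le\kappa,\qquad\frac s\mu\le\kappa,\qquad\frac{L\epsilon^{3/2}}{\mu^2}\le\kappa,\qquad\frac{\epsilon^{3/2}}\mu\le\kappa\left(\frac{s^3}{L^2}\right)^{1/7}\le\kappa. \tag{5.1}
$$

Let $M=\|T\|+\|\nabla^2\phi\|$, so that $M\lesssim\min(1,|a|+d)$. Projecting (2.1c) onto the critical modes and using (4.6), we find

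$$
P^{-1}\dot b=q^2(ra-b)+O(s\|C\|+Md).
$$

Adding (4.4) cancels the terms in $b-a$. The combination $e=(a+b/P)/(1+1/P)$ is therefore a slow variable:

$$
|\dot e|\lesssim\epsilon|a|+s\|C\|+Md,\qquad|e-a|\lesssim\min(1,d). \tag{5.2}
$$

With $A=|e|$, (4.3) and (4.5) give

$$
\langle A^2\rangle\asymp1,\qquad\langle A^4\rangle\lesssim\epsilon,\qquad\langle M^2\rangle\lesssim1. \tag{5.3}
$$

The solution may be intermittent, so we divide time according to the size of $A$. Let $\theta$ be a small constant, and let $K_\theta$ denote constants which may also depend on $\theta$.

*Large amplitudes.* By (5.3), the times at which $A^2\ge\epsilon/\theta$ contribute at most $K\theta$ to $\langle A^2\rangle$.

*Small amplitudes.* Take a smooth cutoff $\rho(A)$, equal to $1$ for $A^2\le\theta\mu$ and to $0$ for $A^2\ge2\theta\mu$, with $A|\rho'|\lesssim1$. Using $\eta=\rho w_e$ in (4.7b) gives

$$
\gamma\rho A^2\le\frac d{dt}(C,\eta)+K\left[Ad+\|C\||\dot e|+\sqrt{\theta\mu}\;nM+LnA\right].
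$$

Since $\|C\|\lesssim\min(1,n)$ and $\epsilon\le L$, (5.2) implies $\|C\||\dot e|\lesssim Ln|a|+sn^2+Md$. Averaging and using (5.1),

$$
\langle\rho A^2\rangle\lesssim\sqrt\epsilon+\frac L{\sqrt\mu}+\frac s\mu+\sqrt\theta\lesssim\sqrt\kappa+\sqrt\theta. \tag{5.4}
$$

*Intermediate amplitudes.* If $\theta\mu<\epsilon/\theta$, take a new cutoff $\rho$ equal to $1$ for $\theta\mu\le A^2\le\epsilon/\theta$. We require it to vanish outside $\theta\mu/2\le A^2\le2\epsilon/\theta$, again with $A|\rho'|\lesssim1$. We use $\rho$ times the function (4.8), with $\psi=\phi_e$ and

$$
\delta=\theta^2\mu/A^2\le2\theta .
$$

Writing $\beta_e=A\sin k(x-x_0)$, this test function is

$$
\eta=\rho\,\frac{kA}\delta\,G'\!\left(\frac{\sin k(x-x_0)\sin\pi z}\delta\right)\cos k(x-x_0).
$$

Along any horizontal or vertical line, the argument of $G'$ has at most two intervals of monotonicity. The total variation of $\eta$ along the line is thus $O(A/\delta)$. For $\mathbf v=\mathbf u-\mathbf u_e$, this gives

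$$
\|\mathbf v\cdot\nabla\eta\|_{L^1}\lesssim\frac A\delta\left(\int\sup_x|\mathbf v|\,dz+\int\sup_z|\mathbf v|\,dx\right)\lesssim\frac A\delta\|\mathbf v\|_{H^1}\lesssim\frac{Ad}\delta .
$$

Since $yG''(y)$ is bounded, we also have $|\partial_A\eta|\lesssim1/\delta$. Together with $|\dot A|+A|\dot x_0|\lesssim|\dot e|$ and the bound on the variation, this yields

$$
\|\partial_t\eta\|_{L^1}\lesssim|\dot e|/\delta .
$$

We insert these bounds, (4.9) with $d_1=0$, and (4.10) into (4.7a). Since $|c|\le1$, on the support of $\rho$ we have

$$
\gamma\rho A^2\le\frac d{dt}(c,\eta)+K\left[(1+n)A^2\delta^{1/2}+\frac{LnA}{\delta^{3/2}}+\frac{|\dot e|+Ad}\delta\right]. \tag{5.5}
$$

On this support, using (5.2) for the last term,

$$
(1+n)A^2\delta^{1/2}\le\sqrt{2\theta}\,A^2+\theta\sqrt\mu\;nA,
$$

$$
LnA\,\delta^{-3/2}\le K_\theta L(\epsilon/\mu)^{3/2}\,nA,
$$

$$
(|\dot e|+Ad)/\delta\le K_\theta\,\mu^{-1}\left[(s+\epsilon^{3/2})A^2+\epsilon Ad+\epsilon d^2\right].
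$$

Now $\langle nA\rangle\lesssim\mu^{-1/2}$ and $\langle Ad\rangle\lesssim\epsilon^{1/2}$. The average of (5.5) is therefore

$$
\langle\rho A^2\rangle\le K\sqrt\theta+K_\theta\left(\frac{L\epsilon^{3/2}}{\mu^2}+\frac{s+\epsilon^{3/2}}\mu\right)\le K\sqrt\theta+K_\theta\,\kappa. \tag{5.6}
$$

Adding the three ranges gives $\langle A^2\rangle\le K\sqrt\theta+K_\theta\sqrt\kappa$. For $\theta$ and then $\kappa$ small, this contradicts (5.3). Every solution decays, and (1.3) is proved.

### 5.2 Strong stratification

Let $L\le s\le1/L$. The solute may now drive rapid oscillations, and we use a different constraint. By (2.1c), its buoyancy force must be small. This will require the mean concentration gradient to be confined near the plates, which makes $n$ too large. Set

$$
h=\tfrac12\max\{(L/s)^{1/6},(sL)^{1/3}\}\le\tfrac12,\qquad\epsilon=\kappa\,(sL/h)^{1/2}.
$$

Thus $\epsilon$ is $\sqrt2\,\kappa$ times the minimum in (1.4). Direct substitution shows that

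$$
\frac{h\epsilon^2}{sL}=\kappa^2,\qquad\frac\epsilon{sh^{5/2}}\lesssim\kappa,\qquad\frac\epsilon h\lesssim\kappa,\qquad\frac{\epsilon L}{sh^3}\lesssim\kappa. \tag{5.7}
$$

Here we let $e$ be a smoothed amplitude, defined by $\dot e=a-e$ and $e(0)=a(0)$. Then

$$
|e|,|\dot e|\lesssim1,\qquad\ddot e=\dot a-\dot e,\qquad\frac d{dt}|\dot e|^2\le|\dot a|^2-|\dot e|^2 .
$$

Put $A=|e|$ and $D=d+|\dot e|+|\ddot e|+A^2$. By (4.3)–(4.5),

$$
\langle A^2\rangle\asymp1,\qquad\langle D^2\rangle\lesssim\epsilon,\qquad\|\phi-\phi_e\|_{H^2}+\|T-T_e\|\lesssim D. \tag{5.8}
$$

The test function is

$$
\eta=\chi(z)\,\beta_e'(x),\qquad\chi=\frac g{\sin\pi z},\qquad g=G\!\left(\frac{\sin\pi z}h\right).
$$

Using $k^2\beta_e^2+(\beta_e')^2=k^2A^2$, we calculate

$$
\partial_t\eta+\mathbf u_e\cdot\nabla\eta=\tfrac12k^2A^2g'(z)+\partial_x\zeta, \tag{5.9}
$$

where

$$
\zeta=\chi\,\beta_{\dot e}+\tfrac12\beta_e\beta_e'\left(\chi'\sin\pi z-\pi\chi\cos\pi z\right).
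$$

The function $\chi$ vanishes for $\sin\pi z<h/2$, and $|\chi^{(j)}|\lesssim(\sin\pi z)^{-1-j}$ for $j\le3$. Consequently

$$
\|\zeta\|_{H^2}\lesssim h^{-5/2}\min(1,D),\qquad\|\partial_t\zeta\|_{H^2}\lesssim h^{-5/2}D. \tag{5.10}
$$

With $\mathbf v=\mathbf u-\mathbf u_e$, equation (4.7a) becomes

$$
\tfrac12k^2A^2(c,g')=\frac d{dt}(c,\eta)-(C,\partial_x\zeta)-(c,\mathbf v\cdot\nabla\eta)+L(\nabla C,\nabla\eta). \tag{5.11}
$$

We examine its terms in turn. Since $1-g$ is supported within $O(h)$ of the plates,

$$
(c,g')=\int_0^1g\,dz+(\partial_zC,1-g)\ge\tfrac23-Kh^{1/2}n .
$$

The term $(C,\partial_x\zeta)$ is a component of the solutal buoyancy force. Testing (2.1c) against $\zeta$ gives

$$
Rs(C,\partial_x\zeta)=R(T,\partial_x\zeta)-(\nabla^2\phi,\nabla^2\zeta)+P^{-1}(\mathbf u\cdot\nabla\nabla^2\phi,\zeta)-P^{-1}(\nabla\partial_t\phi,\nabla\zeta).
$$

By (2.3) and (5.8), the first two terms together are $O\big((D+\epsilon A)\|\zeta\|_{H^2}\big)$. The third is $O(h^{-5/2}D^2)$, by (4.6), (5.10) and $\|\nabla^2\phi\|\lesssim1+d$. In the fourth we write

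$$
(\nabla\partial_t\phi,\nabla\zeta)=\frac d{dt}\big(\nabla(\phi-\phi_e),\nabla\zeta\big)-\big(\nabla(\phi-\phi_e),\nabla\partial_t\zeta\big)+(\nabla\phi_{\dot e},\nabla\zeta).
$$

The last two terms here are again $O(h^{-5/2}D^2)$. Hence, apart from the derivative of a bounded function,

$$
(C,\partial_x\zeta)=O\big(s^{-1}h^{-5/2}D(D+\epsilon A)\big).
$$

The vertical component of $\mathbf v$ vanishes on the plates. Hardy's inequality then gives

$$
\|\mathbf v\cdot\nabla\eta\|_{L^1}\lesssim AD\left(\|\chi\|+\|\chi'\sin\pi z\|\right)\lesssim h^{-1/2}AD .
$$

Finally, $L|(\nabla C,\nabla\eta)|\lesssim Lh^{-3/2}nA$.

We now average (5.11), using $nA^2\le nD$ together with (4.3), (5.7) and (5.8):

$$
\langle A^2\rangle\lesssim\left(\frac{h\epsilon^2}{sL}\right)^{1/2}+\frac\epsilon{sh^{5/2}}+\left(\frac\epsilon h\right)^{1/2}+\left(\frac{\epsilon L}{sh^3}\right)^{1/2}\lesssim\sqrt\kappa .
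$$

For small $\kappa$ this contradicts (5.8). Every solution decays, and (1.4) is proved.

## 6. Conclusions

The substitution $L\to L^2$, $S\to LS$ reflects the skew symmetry of advection, and it extends to the full equations in the averaged form (3.5). The location of the five-mode saddle-node does not extend in the same way. The orders of the thresholds compare as follows.

| Range of $s$ | Five-mode model and Joseph, $r_5-1$ | Steady states, $r_{\rm st}-1$ | Global stability, $r_G-1$ |
|---|---|---|---|
| $s\le L^3$ | $s/L$ | $s/L$ | $s/L$ |
| $L^3\le s\le L^{5/4}$ | $(sL)^{1/2}$ | $(s^2L)^{2/7}$ | $(s^2L)^{2/7}$ |
| $L^{5/4}\le s\le L$ | $(sL)^{1/2}$ | $(s^2L)^{2/7}$ | $L$ |
| $L\le s\le1$ | $(sL)^{1/2}$ | $(s^2L)^{2/7}$ | between $s^{7/12}L^{5/12}$ and $\min\{s,(s^2L)^{2/7}\}$ |

The ratio $(r_G-1)/(r_5-1)$ diverges when $L^3\ll s\ll L$ and when $L\ll s\ll1/L$. Thus, for $s\ll1/L$, Joseph's criterion has the correct order precisely when $s\lesssim L^3$ or $s\asymp L$. The second exception has a simple origin. At $s=L$ and $P=\infty$, the Hopf threshold coincides with the five-mode saddle-node, as in the example computed in [2], so no improvement is possible there.

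Our results concern two dimensions, free-slip plates and the critical period. We have not evaluated the constants, so the improvement is asymptotic and is not asserted at any particular value such as $L=0.01$. For $s\gg L$, the exact order of $r_G-1$ remains open. At fixed $s\le1$ it lies between $L^{5/12}$ and $L^{2/7}$, and by (1.2) any persistent convection far below the latter order must be time dependent.

## Appendix A. Concentration in a steady cell

We prove (4.12). The method follows Heinze [13] and Novikov et al. [14]. We give the details because the estimates must be uniform over $\psi_1\in\mathcal B$.

With $\mathbf v=\nabla^\perp\psi$, the concentration satisfies

$$
f\equiv\mathbf v\cdot\nabla c=\delta^2\nabla^2c,\qquad|c|\le\tfrac12, \tag{A.1}
$$

and changes sign under the half-turn.

### A.1 Integral estimates

Let $\tau(z)$ agree with $c$ on the plates, vary linearly across layers of thickness $\delta/2$, and vanish elsewhere. Testing (A.1) against $c-\tau$ gives

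$$
\delta^2\big(\nabla c,\nabla(c-\tau)\big)=-(c,\tau'\partial_x\psi)=O(\delta),
$$

because $\partial_x\psi=O(\delta)$ in the layers. Hence $\|\nabla c\|^2\lesssim1/\delta$, which is the first part of (4.12).

Testing against $\psi^2c$ removes the advection term and gives $\|\psi\nabla c\|\le2\|c\nabla\psi\|$.

Finally, let $W=\psi^2+\delta^2$ and test against $Wf$, which vanishes on the plates. Since $\mathbf v\cdot\nabla W=0$,

$$
(W,f^2)=-\delta^2(f\,\nabla W,\nabla c)-\delta^2\sum_{i,j}(W,\partial_ic\,\partial_iv_j\,\partial_jc).
$$

Using $|\nabla W|\lesssim W^{1/2}$ and the two preceding estimates, we find

$$
(W,f^2)\lesssim\delta^4\|\nabla c\|^2+\delta^2(W,|\nabla c|^2)\lesssim\delta^3+\delta^2\|c\|_{L^1}. \tag{A.2}
$$

### A.2 Streamlines

In the cell $Q=(0,\pi/k)\times(0,1)$, let $\ell$ be the distance to the nearest of the four corners and the centre. By symmetry, $\nabla\psi_1$ vanishes at these five points, so $|\nabla\psi_1|\lesssim\theta_0\ell$. Since $|\nabla\psi_0|\gtrsim\ell$, we have $|\nabla\psi|\gtrsim\ell$ for small $\theta_0$.

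The centre is thus the only interior critical point, and $\psi$ takes there a value $y_*$ close to $1$. It follows that $0<\psi\le y_*$ in $Q$. Each level set $\psi=y$ with $0<y<y_*$ is a single closed curve. Indeed, every component encloses the centre, and two components would bound an annulus containing another critical point.

The period of circulation $\Pi(y)=\oint|\nabla\psi|^{-1}$, taken with respect to arclength, is the inward flux of $\nabla\psi/|\nabla\psi|^2$ through the curve. The divergence of this field is $O(\ell^{-2})$. Since $\int\Pi\,dy$ is the area of $Q$, some $y_1\in[\frac13,\frac23]$ has $\Pi(y_1)\lesssim1$. Between the levels $y$ and $y_1$ we have $\ell\gtrsim\min(y,y_*-y)$. The divergence theorem gives

$$
\Pi(y)\lesssim1+|\log y|+|\log(y_*-y)|. \tag{A.3}
$$

### A.3 Homogenization of the core

Each streamline is invariant under the half-turn, so $c$ vanishes somewhere on it. On that streamline, therefore, $|c|\le\oint|f|\,|\nabla\psi|^{-1}$. By the coarea formula and the Cauchy–Schwarz inequality,

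$$
\left(\int_Q|c|\right)^2\le\left(\int_Q\Pi(\psi)|f|\right)^2\le\int_0^{y_*}\frac{\Pi(y)^3\,dy}{y^2+\delta^2}\ \int_QWf^2 .
$$

By (A.3), the first factor is $O(\delta^{-1}\log^3(2/\delta))$, and hence $O(\delta^{-11/10})$. With (A.2) we obtain

$$
\|c\|_{L^1}^2\lesssim\delta^{19/10}+\delta^{9/10}\|c\|_{L^1}.
$$

This implies $\|c\|_{L^1}\lesssim\delta^{9/10}$, the second part of (4.12).
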